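# Complete long-time asymptotics for Boussinesq's equation in the cone $|x|<t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the global solutions of Boussinesq's equation constructed by Charlier and Lenells, with or without solitons. We prove an asymptotic expansion to all orders as $t\to\infty$, uniformly for $x/t$ in compact subsets of $(-1,1)$. This includes the transition zones around $x/t=0$ and $x/t=\pm1/\sqrt3$. We compute the first two terms and show that the error after the leading term is of order $1/t$, with no logarithm.

## 1. Introduction

We study global Schwartz class solutions of
$$u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}\tag{1}$$
as $t\to\infty$, with $\zeta=x/t\in(-1,1)$.

**Previous results.** Charlier and Lenells developed the inverse scattering theory of (1) in [1, 2]. They proved that $u$ is $t^{-1/2}$ times a sum of two modulated waves, with error $O(t^{-1}\ln t)$, in two cases:

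- for $\zeta$ in compact subsets of $(0,1/\sqrt3)$ (Sector V), without solitons [3];
- for $\zeta$ in compact subsets of $(1/\sqrt3,1)$ (Sector IV), with solitons [4].

Negative $\zeta$ is treated by reflection. In [5] they remark that the method of [4] also handles solitons in Sector V. They obtain soliton resolution away from $\zeta=0,\pm1/\sqrt3,\pm1$, and leave these five transition zones open. On numerical evidence, Charlier, Eriksson and Lenells [6, §5] conjectured that the error term is uniform near $\zeta=1/\sqrt3$. To my knowledge these are the best results available for $|\zeta|<1$.

**What is new.** Under the hypotheses of [4], which are weaker than those of [3], we prove the following.

1. A single formula holds uniformly on every compact subset of $(-1,1)$. This proves the uniformity conjectured in [6], and soliton resolution in the three zones around $0$ and $\pm1/\sqrt3$.
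2. The error $O(t^{-1}\ln t)$ is replaced by an explicit term of order $t^{-1}$ plus $O(t^{-3/2}\ln^2t)$. The resulting bound $O(t^{-1})$ is sharp.
3. The expansion continues to all orders and can be differentiated term by term.

The zones around $\zeta=\pm1$ are not treated.

**Method.** At $\zeta=\pm1/\sqrt3$, saddle points pass through self-intersections of the Riemann–Hilbert contour. We remove the six rays of the contour first. This leaves a smooth jump on the unit circle, for which no $\zeta\in(-1,1)$ is exceptional.

We then use the Deift–Zhou method [7] in its $\bar\partial$ form [10, 11]. The triangular factorizations extend those of [3, 4]. We use the parabolic cylinder model [9] with variable parameters, an idea found in [12]. Poles are treated as in [13], and the points where the factorization degenerates are treated much as $k=0$ is for KdV in [14]. Expansions to all orders for $2\times2$ problems go back to [8].

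## 2. Statement of the result

### 2.1 Notation, hypotheses and quoted results

Let $\omega=e^{2\pi i/3}$ and $k=e^{i\theta}$. The unit circle $\mathbb T$ is oriented counterclockwise, so its $+$ side is the inside, $\operatorname{Im}\theta>0$. Matrix indices are taken mod 3, $E_{ab}$ are the matrix units, and $\mathbf 1=(1,1,1)$. Put
$$p_a=\cos(\theta+\tfrac{2\pi a}3),\qquad q_a=\sin(\theta+\tfrac{2\pi a}3),\qquad \Theta_a=\tfrac{i}{\sqrt3}\big(xp_a+t(p_a^2-\tfrac12)\big).$$
In the notation of [1–5], $\Theta_a=xl_a+tz_a$. Let $\Theta=\operatorname{diag}(\Theta_1,\Theta_2,\Theta_3)$ and $A^\Theta=e^\Theta Ae^{-\Theta}$. We have
$$\Theta_{a+2}-\Theta_{a+1}=iq_a(x-tp_a).\tag{2}$$

A row vector $h(k)$ is *symmetric* if $h_a(\omega k)=h_{a+1}(k)$ and $h_a(1/k)=h_{-a}(k)$. For matrices the same rule is applied to both indices. The sector $\arg k\in\Sigma:=[\frac\pi3,\frac{2\pi}3]$ is a fundamental domain for these symmetries.

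The initial data $u(\cdot,0)$, $u_t(\cdot,0)$ are real Schwartz functions with $\int u_t(x,0)\,dx=0$. Let $s,s^A$ be their scattering matrices, and let $r_1=s_{12}/s_{11}$, $r_2=s^A_{12}/s^A_{11}$, as in [2, §2.1]. Let
$$D_2=\{|k|>1,\ |\arg k|<\tfrac\pi6\}\cup\{0<|k|<1,\ |\arg(-k)|<\tfrac\pi6\}.$$
We make Assumptions (i)–(iii) of [4, §2.3]:

- **(i)** There are finitely many nonsingular solitons, possibly none. In particular, $s_{11}$ has no zeros on $\mathbb T$, and its zeros in $\overline{D_2}$ are simple and form a finite set $\mathsf Z\subset D_2$ on which $\arg k\in[0,\frac\pi6)$ mod $\pi$.
- **(ii)** The matrices $s,s^A$ behave generically at $\pm1$. In particular, $s_{11}$ has a simple pole at $1$.
- **(iii)** $r_1=0$ on the segment $[0,i]$.

We use the following two results.

**(R1)** [2, Theorem 2.3]. The function $r_1$ is smooth on $\mathbb T\cup[0,i]\cup(-i\infty,-i]$. At $\pm i$ its derivatives of all orders along the different branches agree. It decays rapidly at infinity, together with its derivatives. Moreover $r_1(1)=1$,
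$$r_2(k)=\frac{\omega^2-k^2}{1-\omega^2k^2}\,\overline{r_1(1/\bar k)}=\frac{q_2}{q_1}\,\overline{r_1(1/\bar k)},\tag{3}$$
and on $\mathbb T$, away from the poles of $r_2$,
$$r_1(\tfrac1{\omega k})+r_2(\omega k)+r_1(\omega^2k)r_2(\tfrac1k)=0.\tag{4}$$

Put $\rho=r_1r_2$, $f(k)=1+\rho(k)+\rho(\omega/k)$, and
$$W=\begin{pmatrix}1&0&r_2(\omega^2k)\\0&1&r_2(\omega^2/k)\\ r_1(\omega^2k)&r_1(\omega^2/k)&f(\omega^2k)\end{pmatrix}.$$

**(R2)** [2, RH problem 2.4, Theorems 2.6 and 2.11]; see also [3, §3] and [4, §3]. The solution is global, and
$$u=-i\sqrt3\,\partial_x\mathsf n_3^{(1)},\qquad \mathsf n_3^{(1)}=\lim_{k\to\infty}k(\mathsf n_3-1).\tag{5}$$
Here $\mathsf n(x,t,k)=\mathbf 1+O(1/k)$ is a symmetric row vector, meromorphic off the contour $\mathbb T\cup\{k^3\in i\mathbb R\}$. It is continuous up to the contour from either side, except at the self-intersections, where it is bounded. It satisfies $\mathsf n_+=\mathsf n_-J^\Theta$. With the imaginary axis oriented upwards,
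$$J=\begin{cases}(I-r_2(1/k)E_{12})\,W\,(I-r_1(1/k)E_{21}),&\frac\pi6<\theta<\frac\pi2,\\ (I-r_2(k)E_{21})\,W\,(I-r_1(k)E_{12}),&\frac\pi2<\theta<\frac{5\pi}6,\\ I+r_1(1/k)E_{21},&k\in(0,i),\\ I-r_2(1/k)E_{12},&k\in(i,i\infty).\end{cases}\tag{6}$$
The other jumps follow by symmetry. Multiplying out (6) gives the matrices $v_9^{-1}=\mathcal Bv_7(1/k)\mathcal B$, $v_7$, $v_{1''}$, $v_{4'}$ of [3].

The poles of $\mathsf n$ lie at $\mathsf Z\cup\overline{\mathsf Z}$ and its images under the symmetries. At $k_0\in\mathsf Z\cup\overline{\mathsf Z}$ only one entry $\mathsf n_b$ is singular. Its pole is simple, and
$$\operatorname{Res}_{k_0}\mathsf n_b=C_{k_0}e^{(\Theta_a-\Theta_b)(k_0)}\mathsf n_a(k_0),\qquad (a,b)=\begin{cases}(1,2),&k_0\in\mathsf Z\cap\mathbb R,\\(1,3),&k_0\in\mathsf Z\setminus\mathbb R,\\(3,2),&k_0\in\overline{\mathsf Z}\setminus\mathbb R,\end{cases}\tag{7}$$
with constants $C_{k_0}\ne0$. (A point with vanishing constant would not be a pole, and would be deleted from $\mathsf Z$.)

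### 2.2 The quantities in the theorem

For $|\zeta|<1$ define
$$c_{1,2}=\frac{\zeta\pm\sqrt{8+\zeta^2}}4,\qquad \xi_1=\sqrt{1-c_1^2},\qquad \xi_2=-\sqrt{1-c_2^2},\qquad \kappa_j=|\xi_j|\sqrt{8+\zeta^2},$$
$$\theta_1=\tfrac{2\pi}3-\arccos c_1,\qquad\theta_2=\tfrac{4\pi}3-\arccos c_2 .$$
Since $c_1,-c_2\in(\frac12,1)$, both $\theta_j$ lie in the interior of $\Sigma$. Also $\theta_1<\theta_2$, because $\cos3\theta$ increases on $\Sigma$ and $\cos3\theta_1-\cos3\theta_2=(c_1-c_2)(\zeta^2-1)<0$.

On $\Sigma$ let $K=W$ for $\theta\le\frac\pi2$ and $K=J$ for $\theta>\frac\pi2$. Put
$$F_1=K_{22}K_{33}-K_{23}K_{32},\qquad F_2=K_{22},\qquad F_3=K_{33}.$$
By Lemma 1 below, these functions are smooth and positive inside $\Sigma$. Define
$$\nu_1=-\frac1{2\pi}\ln\frac{F_1}{F_2},\qquad\alpha_1=\frac{K_{13}K_{22}-K_{12}K_{23}}{F_1}\qquad\text{at }\theta=\theta_1,$$
$$\nu_2=-\frac1{2\pi}\ln\frac{F_2F_3}{F_1},\qquad\alpha_2=\frac{K_{23}}{F_3}\qquad\text{at }\theta=\theta_2.$$
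We will see that $\nu_j\ge0$. Define $D=\operatorname{diag}(d_1,d_2,d_3)$ on $\Sigma$ by the following table. The last column is explained in §3.2.

| range | $(d_1,d_2,d_3)$ | order |
|---|---|---|
| $\theta<\theta_1$ | $(1/F_2,\ F_2,\ 1)$ | $2,1,3$ |
| $\theta_1<\theta<\theta_2$ | $(1/F_1,\ F_2,\ F_1/F_2)$ | $2,3,1$ |
| $\theta_2<\theta$ | $(1/F_1,\ F_1/F_3,\ F_3)$ | $3,2,1$ |

The functions $p_1,p_3,p_2$ map $\Sigma$ bijectively onto $[-1,-\frac12]$, $[-\frac12,\frac12]$, $[\frac12,1]$. Define $\ell$ on $[-1,1]$ by
$$\ell(p_1)=\ln d_1,\qquad \ell(p_2)=\ln d_2,\qquad \ell(p_3)=-\ln d_3 .$$
With $(a,b)$ as in (7), let
$$B(p)=\prod_{k_0\in\mathsf Z\cup\overline{\mathsf Z},\ |k_0|>1}\frac{p-p_a(k_0)}{p-p_b(k_0)},$$
$$\Lambda(p)=\arg B(p)-\frac1{2\pi}\lim_{\varepsilon\downarrow0}\bigg(\int_{|s|\le1,\ |s-p|>\varepsilon}\frac{\ell(s)\,ds}{s-p}+\big(\ell(p+)-\ell(p-)\big)\ln\varepsilon\bigg).$$
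The amplitudes and phases are
$$A_j=\xi_j\sqrt{\frac{12(4c_j^2-1)\nu_j}{\kappa_j}},\qquad \vartheta_j=\xi_j(x-c_jt)+\nu_j\ln t,\qquad\psi_j=\vartheta_j-\gamma_j,$$
$$\gamma_j=\frac{3\pi}4+\arg\alpha_j+\arg\Gamma(i\nu_j)+\nu_j\ln\frac{c_j^2-\frac14}{\kappa_j}+\Lambda(p_j(\theta_j))-\Lambda(p_3(\theta_j)).$$
If $\nu_j=0$, then $A_j=0$ and $\gamma_j$ is irrelevant.

Finally, let $\mathcal P_{n,d}$ be the space of finite sums of terms
$$h(\zeta)(\ln t)^m e^{i(\mu_1\vartheta_1+\mu_2\vartheta_2)},$$
where $h\in C^\infty(-1,1)$, $m\in\{0,\dots,d\}$, $\mu\in\mathbb Z^2$, $|\mu_1|+|\mu_2|\le n$, and $\mu_1+\mu_2\equiv n \pmod 2$.

### 2.3 Main theorem

**Theorem.** *Assume (i)–(iii). There are $v_n\in\mathcal P_{n,n-1}$, $n\ge1$, such that for every compact $\mathcal I\subset(-1,1)$ and all integers $N,a,b\ge0$,*
$$\partial_x^a\partial_t^b\Big(u-\sum_{n=1}^Nt^{-n/2}v_n\Big)=O\big(t^{-(N+1)/2}\ln^Nt\big),\qquad t\to\infty,\tag{8}$$
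*uniformly for $x/t\in\mathcal I$. The first two coefficients are*
$$v_1=A_1\cos\psi_1+A_2\cos\psi_2,$$
$$v_2=\sum_{j=1}^2A_j^2\Big(\frac{\cos2\psi_j}{6\xi_j^2}-\frac1{2(1-\zeta^2)}\Big)+A_1A_2\Big(\frac{\cos\psi_1\cos\psi_2}{1-\zeta^2}+\frac{\sin\psi_1\sin\psi_2}{\sqrt{1-\zeta^2}}\Big).$$
*In particular, $u=t^{-1/2}v_1+O(t^{-1})$ uniformly on $\mathcal I$. On a ray $\zeta\ne0$ with $(A_1,A_2)\ne(0,0)$, this error is not $o(t^{-1})$.*

By the uniqueness property (U) in §6.2, $v_1$ coincides with the leading coefficients of [3] and [4] in the open Sectors V and IV. Those formulas therefore hold uniformly up to $\zeta=0$ and $\zeta=1/\sqrt3$.

**Conventions.** All estimates are uniform for $\zeta\in\mathcal I$. Put $\|h\|=\sup_k(1+|k|)^4|h(k)|$. We call $h$ *negligible* if $\|h\|=O(t^{-N})$ for every $N$.

A smooth function is *almost analytic* if its $\bar\partial$-derivative vanishes to infinite order on $\mathbb T$. By Borel's lemma, a smooth function on an arc has an almost analytic extension, supported as near the arc as we wish and depending smoothly on parameters. Two such extensions agree to infinite order on $\mathbb T$. Their Taylor series at points of $\mathbb T$ contain no antiholomorphic terms.

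## 3. Reduction to the unit circle

**Lemma 1.** *The matrix $K$ is smooth on $\Sigma$, and $\det K=K_{11}K_{22}-K_{12}K_{21}=1$. The matrix $K\operatorname{diag}(q_1,q_2,q_3)$ is Hermitian. We have $F_3=f(\omega^2k)$ and*
$$(F_1,F_2)=\begin{cases}(1+\rho(\omega^2k),\ 1),&\theta\le\pi/2,\\ (f(k),\ 1+\rho(k)),&\theta\ge\pi/2.\end{cases}$$
*The $F_a$ are positive inside $\Sigma$. The function $f$ is smooth near $1$ and $\omega$, with zeros of order exactly two at these points.*

*Proof.* No argument of $r_2$ occurring in $K$ meets the poles $\pm\omega^2$. By (iii) and (R1), $r_1$ and $r_2$ vanish to infinite order at $i$. Hence $K$ is smooth.

The determinants, the formulas for $F_2$ and $F_3$, and the formula for $F_1$ when $\theta\le\pi/2$ can be read off from the definition. The Hermitian property follows from (3), since $q_2/q_1$ becomes $q_1/q_3$ at $\omega^2k$ and $q_2/q_3$ at $\omega^2/k$.

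For $\theta\ge\pi/2$,
$$F_1=(K^{-1})_{11}=1+\rho(k)+\big(r_2(\omega^2k)+r_1(k)r_2(\tfrac{\omega^2}k)\big)\big(r_1(\omega^2k)+r_2(k)r_1(\tfrac{\omega^2}k)\big).$$
By (4) at $\omega k$ and at $1/k$, the two factors equal $-r_1(\omega/k)$ and $-r_2(\omega/k)$. So $F_1=f(k)$.

On $\mathbb T$, away from the sixth roots of unity, the Volterra equations defining $s$ and $s^A$ give $s^A=(s^{-1})^T$. They also show that $k\mapsto\omega/k$ exchanges the indices 2 and 3. Since $s_{11}^A(k)=\overline{s_{11}(1/\bar k)}$ by [2, §2.1],
$$f=\frac{\sum_a s_{1a}s^A_{1a}}{s_{11}s_{11}^A}=\frac1{|s_{11}|^2}>0.$$
Assumption (ii) and $f(k)=f(\omega/k)$ now give the double zeros.

Finally, $q_1,q_2<0<q_3$ inside $\Sigma$. Hence $F_2\ge1$, and $F_1=F_3-\rho(\omega^2/k)\ge F_3>0$ for $\theta\le\pi/2$. ∎

### 3.1 Removing the rays

For $k=e^{s+i\varphi}$ with $s,\varphi$ real, (2) gives
$$\operatorname{Re}(\Theta_2-\Theta_1)=t\sinh s\,(\zeta\cos\varphi-\cosh s\cos2\varphi).\tag{9}$$
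When $|\cos\varphi|\le\frac12$, the last factor is at least $\frac12(1-|\zeta|)\cosh s$.

Choose a small $\delta>0$ with $\theta_1>\frac\pi3+2\delta$ for all $\zeta\in\mathcal I$. Let $\chi_0(\theta)$ be smooth, zero near $\frac\pi3$, and equal to 1 for $\theta\ge\frac\pi3+\delta$. Let $h_j^0$ be an almost analytic extension of $\chi_0(\theta)r_j(1/k)$ that vanishes near $\arg k=\frac\pi3$. For $\frac\pi3\le\arg k\le\frac\pi2$ put
$$h_j(k)=h_j^0(k)+\chi_1(\arg k)\Big[r_j\big(\tfrac1{i|k|}\big)-h_j^0(i|k|)\Big],$$
where $|k|\le1$ for $j=1$ and $|k|\ge1$ for $j=2$. Here $\chi_1$ is a narrow cutoff equal to 1 near $\frac\pi2$. We choose the supports to avoid the poles of $\mathsf n$.

By (R1), the bracket vanishes to infinite order at $|k|=1$. Thus $h_j$ is almost analytic, and it equals $r_j(1/k)$ on the imaginary axis.

For $\frac\pi3<\arg k<\frac\pi2$ define
$$G_1=(I+h_1E_{21})^\Theta\quad(|k|<1),\qquad G_1=(I-h_2E_{12})^\Theta\quad(|k|>1).$$
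Put $G_1=I$ in the other half of the fundamental sector, and extend symmetrically. By (9), $|G_1^{-1}\bar\partial G_1|\le C_N|s|^Ne^{-ct|\sinh2s|}$ for every $N$. So $G_1^{-1}\bar\partial G_1$ is negligible, and so are its $(x,t)$-derivatives.

By (6), $\mathsf nG_1$ has no jump on the rays. Its jump on $\mathbb T$ is $\widehat K^\Theta$, where on $\Sigma$
$$\widehat K=\big(I-(1-\chi_0)r_2(1/k)E_{12}\big)\,K\,\big(I-(1-\chi_0)r_1(1/k)E_{21}\big).$$
This matrix is smooth on $\Sigma$ and equals $J$ near both endpoints. Hence **$\widehat K$ is smooth on all of $\mathbb T$.** It equals $K$ near $\theta_1$ and $\theta_2$. It has the same determinant, the same $\{1,2\}$ minor and the same minors $F_a$ as $K$.

### 3.2 The diagonal factor

On $\mathbb T$ let $g_a=t^{-1}\partial_\theta\operatorname{Im}\Theta_a$. By (2),
$$g_{a+2}-g_{a+1}=-2(p_a-c_1)(p_a-c_2).\tag{10}$$
So the $g_a$ are distinct except at twelve *saddle points*, namely $e^{i\theta_1}$, $e^{i\theta_2}$ and their images. At $\theta=\theta_j$ we have $g_j=g_3$ and
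$$\Theta_3-\Theta_j=i\xi_j(x-c_jt)=:i\phi_j,\qquad (g_3-g_j)'=\kappa_j,$$
$$p_3-p_j=\sqrt3\,\xi_j,\qquad -q_jq_3=c_j^2-\tfrac14.\tag{11}$$

At every other point of $\mathbb T$, order the indices by decreasing $g_a$. The words *upper* and *lower* triangular refer to this order. Since
$$\operatorname{Re}(\Theta_a-\Theta_b)=-t\operatorname{Im}\theta\,\big(g_a-g_b+O(\operatorname{Im}\theta)\big),\tag{12}$$
upper entries of $A^\Theta$ decay just inside $\mathbb T$, and lower entries decay just outside.

By (10), the order on $\Sigma$ is the one in the table of §2.2. Computing leading principal minors with Lemma 1 gives
$$\widehat K=LDU,$$
where $L$ and $U$ are lower and upper unipotent and $D$ is as in the table. The factorization extends to $\mathbb T$ by symmetry. (Under $k\mapsto1/k$ the jump is inverted and the order is reversed.) It fails only at the saddle points and the cube roots of unity.

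Define
$$\tau(p)=B(p)\exp\Big(\frac1{2\pi i}\int_{-1}^1\frac{\ell(s)\,ds}{s-p}\Big),\qquad T=\operatorname{diag}\big(\tau(p_1),\tau(p_2),\tau(p_3)\big).$$
The matrix $T$ is symmetric and tends to $I$ at $0$ and $\infty$. Since $p_1,p_2$ increase and $p_3$ decreases on $\Sigma$, we have $T_+=T_-D$. The zeros of $B$ are the conjugates of its poles, so $|B|=1$ on $\mathbb R$ and $|T_\pm|=D^{\pm1/2}$ entrywise. A change of variable gives
$$T_a(k)=B(p_a)\exp\Big(\frac1{2\pi i}\oint_{\mathbb T}\frac{\ln d_a(s)}{s-k}\,ds\Big).$$
Thus $T^{\pm1}$ is smooth up to $\mathbb T$ from both sides, away from the saddle points and the cube roots of unity. Put
$$\widetilde K=T_-\widehat KT_+^{-1}=\widetilde L\widetilde U,\qquad \widetilde L=T_-LT_-^{-1},\qquad\widetilde U=T_+UT_+^{-1}.$$

**Lemma 2.** *At each cube root of unity $k_*$, the factors $\widetilde L$ and $\widetilde U$ extend smoothly, and $\mathsf nT^{-1}=o(|k-k_*|^{-1})$.*

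*Proof.* By symmetry take $k_*=\omega$. Near $\omega$ we have $\widehat K=J$, and the order is $3,2,1$. Let $\mathsf e=\operatorname{diag}(1,0,-1)$. By Lemma 1, $D$ is $|k-\omega|^{-2\mathsf e}$ times a smooth positive diagonal matrix. On $\mathbb T$ we have $|k-\omega|^2=(1-k/\omega)(1-\omega/k)$. Hence $T(k-\omega)^{\pm\mathsf e}$ is smooth and invertible on the $\pm$ side, up to $\mathbb T$.

It follows that $\widetilde K_{ab}$ is a smooth multiple of $(k-\omega)^{\mathsf e_a+\mathsf e_b}J_{ab}$. The exponent is $-2$ for the entry $33$, $-1$ for the entries $23$ and $32$, and nonnegative otherwise. The entry $J_{33}=f(\omega^2k)$ has a double zero at $\omega$. The entries
$$J_{23}=r_2(\omega^2/k)-r_2(k)r_2(\omega^2k),\qquad J_{32}=r_1(\omega^2/k)-r_1(k)r_1(\omega^2k)$$
vanish at $\omega$, because $r_2(\omega)=0$ and $r_1(1)=1$. So $\widetilde K$ is smooth. Its leading principal minors equal 1, so $\widetilde L$ and $\widetilde U$ are smooth too.

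The first column of $J^\Theta$ at $\omega$ is $(1,0,1)^T$, so $\mathsf n_{1,+}=\mathsf n_{1,-}+\mathsf n_{3,-}$ there. The symmetry $k\mapsto\omega^2/k$ gives $\mathsf n_{1,\pm}(\omega)=\mathsf n_{3,\mp}(\omega)$. Therefore $\mathsf n_{1,-}(\omega)=\mathsf n_{3,+}(\omega)=0$. These are exactly the entries that $T^{-1}$ divides by $k-\omega$. ∎

### 3.3 Removing the poles

In (7), the number $t^{-1}\operatorname{Re}(\Theta_a-\Theta_b)(k_0)$ is bounded away from zero and has the sign of $\ln|k_0|$. For real $k_0$ this is immediate from (9). For $k_0\in\mathsf Z\setminus\mathbb R$ and its conjugate, the exponents are $(\Theta_2-\Theta_1)(\omega^2k_0)$ and $(\Theta_2-\Theta_1)(\omega\bar k_0)$. Both points have $|\cos\varphi|<\frac12$, so (9) applies again.

If $|k_0|<1$, then $T^{\pm1}$ is regular at $k_0$. So $\mathsf nT^{-1}$ satisfies a residue condition of the form (7) with an exponentially small coefficient.

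If $|k_0|>1$, then $T_a$ has a simple zero at $k_0$, $T_b$ has a simple pole, and the third entry is regular and nonzero. Here we use that distinct points of $D_2$ lie in distinct orbits of the symmetries. So $\mathsf nT^{-1}$ satisfies a residue condition with $a$ and $b$ exchanged. Its coefficient is
$$\big[C_{k_0}e^{\Theta_a-\Theta_b}\,T_a'\,(1/T_b)'\big]^{-1}\big|_{k=k_0},$$
which is again exponentially small.

In both cases write the new condition as $\operatorname{Res}_{k_0}(\mathsf nT^{-1})_{b'}=\tilde C\,(\mathsf nT^{-1})_{a'}(k_0)$. Near $k_0$ put
$$G_2=I-\chi_{k_0}(k)\frac{\tilde C}{k-k_0}E_{a'b'},$$
where $\chi_{k_0}$ is a cutoff of small fixed support, equal to 1 near $k_0$. Extend $G_2$ symmetrically, and by $I$ elsewhere. This factor removes the poles. We have proved the following.

**Proposition 3.** *The vector $\mathsf m=\mathsf nG_1T^{-1}G_2$ tends to $\mathbf 1$ at infinity. Its only jump is $\mathsf m_+=\mathsf m_-\widetilde K^\Theta$ on $\mathbb T$. It is continuous up to $\mathbb T$ from both sides, except at finitely many points $k_*$ where it is $o(|k-k_*|^{-1})$. It satisfies $\bar\partial\mathsf m=\mathsf m\mathcal W_0$ with $\mathcal W_0$ negligible. If $T$ is held fixed, all $(x,t)$-derivatives of $\mathcal W_0$ are negligible as well.*

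## 4. A parametrix to all orders

### 4.1 The model problem

In this subsection matrices are $2\times2$ and $\sigma=\operatorname{diag}(1,-1)$. For $\alpha,\beta\in\mathbb C$ with $\operatorname{Re}(1+\alpha\beta)>0$, put
$$V=\begin{pmatrix}1+\alpha\beta&\alpha\\\beta&1\end{pmatrix},\qquad\nu=-\frac1{2\pi}\ln(1+\alpha\beta),$$
$$y_1=\frac{\alpha\sqrt{2\pi}\,e^{-\pi i/4-\pi\nu/2}}{(e^{-2\pi\nu}-1)\Gamma(-i\nu)},\qquad y_2=-\frac{\beta\sqrt{2\pi}\,e^{\pi i/4-\pi\nu/2}}{(e^{-2\pi\nu}-1)\Gamma(i\nu)}.\tag{13}$$
The singularities at $\nu=0$ are removable, and $y_1y_2=\nu$.

Let $\eta(\arg z)$ be a smooth cutoff, equal to 1 near the real axis and supported in $|\operatorname{Im}z|\le|\operatorname{Re}z|$. In the first, second, third and fourth quadrants respectively, let
$$G=I+\eta\beta E_{21},\qquad I+\frac{\eta\alpha}{1+\alpha\beta}E_{12},\qquad I-\frac{\eta\beta}{1+\alpha\beta}E_{21},\qquad I-\eta\alpha E_{12}.$$

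**Lemma 4** (parabolic cylinder model [7, 9]). *There is a matrix $\Psi(z)$ of determinant 1, holomorphic in $z\in\mathbb C\setminus\mathbb R$ and in $(\alpha,\beta)$, with $\Psi_+=\Psi_-V$ on $\mathbb R$ and*
$$\Phi(z):=\Psi\,G^{-1}e^{iz^2\sigma/4}z^{-i\nu\sigma}\sim I+\sum_{n\ge1}\Phi_nz^{-n},\qquad z\to\infty.\tag{14}$$
*The expansion is uniform in $\arg z$ and locally uniform in $(\alpha,\beta)$. The $\Phi_n$ are holomorphic in $(\alpha,\beta)$, diagonal for even $n$ and off-diagonal for odd $n$. Moreover $\Phi_1=y_1E_{12}+y_2E_{21}$.*

*Proof.* Let $\mathsf D_\mu$ be the parabolic cylinder function, and put
$$\Psi=\begin{pmatrix}\epsilon_1^{-i\nu}\mathsf D_{i\nu}(\epsilon_1z)&y_1\epsilon_2^{1+i\nu}\mathsf D_{-i\nu-1}(\epsilon_2z)\\ y_2\epsilon_1^{1-i\nu}\mathsf D_{i\nu-1}(\epsilon_1z)&\epsilon_2^{i\nu}\mathsf D_{-i\nu}(\epsilon_2z)\end{pmatrix}.$$
Here $(\epsilon_1,\epsilon_2)=(e^{-3\pi i/4},e^{-\pi i/4})$ for $\operatorname{Im}z>0$, and $(\epsilon_1,\epsilon_2)=(e^{\pi i/4},e^{3\pi i/4})$ for $\operatorname{Im}z<0$. The jump relation follows from the connection formulas [15, §12.2]
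$$\mathsf D_\mu(s)=e^{\pm\pi i\mu}\mathsf D_\mu(-s)+\frac{\sqrt{2\pi}}{\Gamma(-\mu)}e^{\pm\pi i(\mu+1)/2}\mathsf D_{-\mu-1}(\mp is).$$
In closed subsectors of $|\arg s|<3\pi/4$, the function $s^{-\mu}e^{s^2/4}\mathsf D_\mu(s)$ has an asymptotic series in $s^{-2}$ with leading term 1 [15, §12.9]. This gives (14) in sectors away from $\mathbb R$, where the contribution of $G$ is exponentially small.

Near $\mathbb R$, the same expansion applies directly to the column left unchanged by $G^{-1}$. By the jump relation, the other column of $\Psi G^{-1}$ is the continuation of the corresponding column from the opposite half-plane, to which the expansion applies. On the negative axis there is an extra factor $(1+\alpha\beta)^{\pm1}$, which matches the change of branch of $z^{\pm i\nu}$. Finally, $\det\Psi$ is entire and tends to 1. ∎

### 4.2 The local parametrix

We work near $\theta_j$, $j=1,2$. At the other ten saddle points all objects are defined by symmetry. We place $2\times2$ matrices in rows and columns $(j,3)$, completing $V,G,\Psi,\Phi$ by a diagonal entry 1. Thus $\sigma=E_{jj}-E_{33}$.

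By (11), there is a conformal coordinate $w(\theta)$, real for real $\theta$, with
$$\Theta_3-\Theta_j=i\phi_j+\tfrac i2tw^2,\qquad w'(\theta_j)=\sqrt{\kappa_j}.$$
Put $z=\sqrt t\,w$.

The remaining index is first in the order on both sides of $\theta_1$, and last on both sides of $\theta_2$. For $a,b\in\{j,3\}$ let
$$S_{ab}=K_{ab}-K_{a2}K_{2b}/K_{22}\quad(j=1),\qquad S_{ab}=K_{ab}\quad(j=2).$$
Block elimination gives a factorization, smooth across $\theta_j$,
$$K=L_0\,V\,D_0\,U_0,\qquad\alpha=\frac{S_{j3}}{S_{33}},\qquad\beta=\frac{S_{3j}S_{33}}{\det S}.$$
Here $L_0$ and $U_0$ are lower and upper unipotent, with $(j,3)$ block equal to the identity. The matrix $D_0$ is the smooth continuation of $D$ from $\theta>\theta_j$. We have
$$V=(I+\alpha E_{j3})(I+\beta E_{3j})=\Big(I+\tfrac{\beta}{1+\alpha\beta}E_{3j}\Big)e^{-2\pi\nu\sigma}\Big(I+\tfrac{\alpha}{1+\alpha\beta}E_{j3}\Big).\tag{15}$$
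These two factorizations yield $K=LDU$ for $\theta>\theta_j$ and for $\theta<\theta_j$, respectively. In particular, $D=e^{-2\pi\nu\sigma}D_0$ for $\theta<\theta_j$. The values of $\alpha$ and $\nu$ at $\theta_j$ are the numbers $\alpha_j$ and $\nu_j$ of §2.2. By Lemma 1, $\det S>0$ and
$$S_{j3}=(q_j/q_3)\overline{S_{3j}}.\tag{16}$$
Hence $-1<\alpha\beta\le0$ and $\nu\ge0$ on $\mathbb T$.

Extend $\alpha,\beta,L_0,D_0,U_0$ almost analytically, and define
$$H=Tw^{-i\nu\sigma}D_0^{-1},\qquad\mathcal N=D_0U_0\qquad(|k|<1),$$
$$H=Tw^{-i\nu\sigma},\qquad\mathcal N=L_0^{-1}\qquad(|k|>1).$$
The diagonal matrix $\ln H$ has no jump across $\mathbb T$ and is $O(|\ln|w||)$ at $w=0$. Its $\bar\partial$-derivative is
$$-i\sigma(\bar\partial\nu)\ln w-1_{|k|<1}\,\bar\partial\ln D_0 .$$
This is smooth and vanishes to infinite order on $\mathbb T$. By ellipticity of $\bar\partial$, the matrix $H$ is smooth, invertible and almost analytic in a full neighbourhood of the saddle point. In the variable $\theta-\theta_j$, the same argument applies to every $\zeta$-derivative of $\ln H$. So $H$ is also smooth in $\zeta$.

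Evaluate $\Psi$, $G$ and $\Phi$ at the *variable* parameters $\alpha(k),\beta(k)$, and put
$$\mathcal C=H\,t^{-i\nu\sigma/2}e^{-i\phi_j\sigma/2},\qquad P=\mathcal C\,\Psi(z)\,e^{i(z^2/4+\phi_j/2)\sigma}\,\mathcal N^\Theta T^{-1}.$$
Since $V\mathcal N_+=\mathcal N_-K$, we have exactly $P_+=P_-\widetilde K^\Theta$.

On the disc $|w|\le2t^{-1/4}$ we have $\operatorname{Im}\nu=O(t^{-1/4})$. So (12) and (14) show that $P^{\pm1}$ is bounded there.

The matrix $P$ fails to be holomorphic only through the almost analytic functions $\alpha,\beta,H,L_0,D_0,U_0$. Its partial derivatives with respect to these are bounded by a fixed power of $t$, by (14) and Cauchy's estimate in $(\alpha,\beta)$. Their $\bar\partial$-derivatives are $O(|w|^N)$ for every $N$. Hence $\bar\partial P$ is negligible on the disc.

### 4.3 The outer parametrix

In a small fixed neighbourhood of a saddle point put $\mathcal U=Hw^{i\nu\sigma}G\mathcal NT^{-1}$. Explicitly,
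$$\mathcal U=T(D_0^{-1}GD_0U_0)T^{-1}\quad(|k|<1),\qquad\mathcal U=T(GL_0^{-1})T^{-1}\quad(|k|>1).$$
By (15), $\mathcal U_+=\widetilde U$ and $\mathcal U_-=\widetilde L^{-1}$. By the definition of $\Phi$,
$$P=\mathcal F\,\mathcal U^\Theta,\qquad\mathcal F:=\mathcal C\,\Phi(z)\,\mathcal C^{-1}.\tag{17}$$

Along the rest of $\mathbb T$, let $\mathcal U$ be a unipotent triangular almost analytic extension of $\widetilde U$ to the inside and of $\widetilde L^{-1}$ to the outside. Lemma 2 allows this at the cube roots of unity. Patch the two definitions with a partition of unity in $\operatorname{Re}\theta$; on the overlaps they agree to infinite order on $\mathbb T$. Then multiply $\mathcal U-I$ by a cutoff in $\operatorname{Im}\theta$, so that $\mathcal U=I$ outside a thin fixed annulus.

Set $\mathcal O=\mathcal U^\Theta$. Then $\det\mathcal O=1$ and $\mathcal O_+=\mathcal O_-\widetilde K^\Theta$.

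Let $r$ be the distance from $k$ to the saddle points, and let $y=|\operatorname{Im}\theta|$. The matrix $\mathcal U$ is bounded, and $|\bar\partial\mathcal U|\le C_Ny^Nr^{-N-1}$ for every $N$. This bound includes the derivative of $\eta$, which is $O(1/r)$ and is supported where $y\asymp r$.

On the support of each off-diagonal entry $\mathcal U_{ab}$ we have $\operatorname{Re}(\Theta_a-\Theta_b)\le-c\,t\,r\,y$. For the pair $\{j,3\}$ near $\theta_j$, this follows from $\operatorname{Re}(\Theta_3-\Theta_j)=-t\operatorname{Re}w\operatorname{Im}w$ and the support of $\eta$. In all other cases it follows from (12). Therefore $\mathcal O^{\pm1}$ is bounded and
$$|\bar\partial\mathcal O|\le C_N\,r^{-1}(tr^2)^{-N}.$$
In particular, $\bar\partial\mathcal O$ is negligible outside the discs $|w|<t^{-1/4}$.

### 4.4 Matching

For even $n$ we have $\mathcal C\Phi_n\mathcal C^{-1}=\Phi_n$. For odd $n$, the entries of $\mathcal C\Phi_n\mathcal C^{-1}$ are almost analytic functions times $e^{\mp i\vartheta_j}e^{\mp i(\nu(k)-\nu_j)\ln t}$. Taylor expansion at $w=0$ in (14) and (17) therefore gives
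$$\mathcal F\sim I+\sum_{n\ge1}t^{-n/2}\mathcal F_n,\qquad\mathcal F_n=\sum_{m\ge-n}\mathcal F_{n,m}w^m,\tag{18}$$
where $\mathcal F_{n,m}$ has entries in $\mathcal P_{n,n+m}$.

Give the monomial $t^{-n/2}w^m$ the weight $2n+m$. There are finitely many monomials of each weight. On the rings $t^{-1/4}\le|w|\le2t^{-1/4}$, both $|w|$ and $1/|z|$ are of order $t^{-1/4}$. So keeping the terms of weight at most $N$ in (18) leaves an error $O(t^{-(N+1)/4}\ln^{N+1}t)$ there.

We now solve $R=Q\mathcal F$ formally at all twelve saddle points, with $R=\sum t^{-n/2}R_n$ and $Q=\sum t^{-n/2}Q_n$. Start from $R_0=Q_0=I$. For $n\ge1$ the equation at each saddle point is
$$R_n-Q_n=\sum_{l=1}^nQ_{n-l}\mathcal F_l .$$
Let $R_n(k)$ be the rational function, vanishing at infinity, whose principal parts are those of the twelve right-hand sides. The equation then defines $Q_n$ at each saddle point as a formal power series in $w$.

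We have $\mathcal P_{n,d}\mathcal P_{n',d'}\subset\mathcal P_{n+n',d+d'}$ and $\mathcal P_{n,d}\subset\mathcal P_{n,d+1}$. By induction, $R_n$ has poles of order at most $n$, and the coefficients of $w^m$ in $R_n$ and $Q_n$ have entries in $\mathcal P_{n,n+m}$. In particular,
$$b_n:=\lim_{k\to\infty}k\,(\mathbf 1R_n)_3\in\mathcal P_{n,n-1}.$$

Fix $N\geq2$. Let $R^{[N]}=\sum_{n\le N}t^{-n/2}R_n$, and let $Q^{[N]}$ consist of the terms of $Q$ of weight at most $N$. Then:

- $R^{[N]}=I+o(1)$ outside the discs $|w|<t^{-1/4}$;
- $Q^{[N]}=I+o(1)$ for $|w|\le2t^{-1/4}$;
- $Q^{[N]}\mathcal F-R^{[N]}=O(t^{-N/4})$ on the rings.

Let $\chi$ be a cutoff equal to 1 for $|w|\le t^{-1/4}$, supported in $|w|\le2t^{-1/4}$, with $\bar\partial\chi=O(t^{1/4})$. Define
$$M=\chi\,Q^{[N]}P+(1-\chi)R^{[N]}\mathcal O .$$
Then $M_+=M_-\widetilde K^\Theta$, and $M=R^{[N]}$ outside a fixed annulus. On the rings $M=(I+o(1))\mathcal O$, so $M^{\pm1}$ is bounded everywhere for large $t$. By (17),
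$$\bar\partial M=\chi Q^{[N]}\bar\partial P+(1-\chi)R^{[N]}\bar\partial\mathcal O+(\bar\partial\chi)\big(Q^{[N]}\mathcal F-R^{[N]}\big)\mathcal O .$$
Hence
$$\|\bar\partial M\|=O(t^{(1-N)/4}).\tag{19}$$

## 5. Proof of the expansion (8)

Fix $(x,t)$ with $\zeta\in\mathcal I$ and $t$ large, and construct $T$ and $M$ at this point. To control derivatives we allow a small displacement $(x',t')$. Form $\mathsf m$ at $(x+x',t+t')$, using the same $T$. Let $\Xi=\chi_2(k)\Theta(x',t',k)$, where $\chi_2\in C_c^\infty(\mathbb C\setminus\{0\})$ equals 1 near $\mathbb T$.

Since $\Theta$ is linear in $(x,t)$, the vector $\mathsf me^\Xi$ has the same jump as $M$. So $X=\mathsf me^{\Xi}M^{-1}$ is continuous off a finite set, tends to $\mathbf 1$ at infinity, and satisfies
$$\bar\partial X=X\mathcal W,\qquad\mathcal W=M\big(e^{-\Xi}\mathcal W_0e^{\Xi}+\bar\partial\Xi\big)M^{-1}-(\bar\partial M)M^{-1}.$$

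At each exceptional point $k_*$ we have $X=o(|k-k_*|^{-1})$, so the equation holds on all of $\mathbb C$ in the sense of distributions. Also $X\in L^q_{\rm loc}$ for every $q<2$, and $\mathcal W$ is bounded. Two applications of elliptic regularity and Sobolev embedding show that $X$ is continuous everywhere. By Liouville's theorem,
$$X(k)=\mathbf 1+\frac1\pi\iint_{\mathbb C}\frac{X(s)\mathcal W(s)}{k-s}\,dA(s).\tag{20}$$

By Proposition 3 and (19),
$$\|\mathcal W\|\le C\big(t^{(1-N)/4}+|x'|+|t'|\big),$$
and every $(x',t')$-derivative of $\mathcal W$ has bounded norm. The integral operator in (20) has norm at most $C\|\mathcal W\|$ on $L^\infty$. So for $(x',t')$ in a fixed small neighbourhood of $0$, equation (20) is solved by a Neumann series. The vector $X$ and all its $(x',t')$-derivatives are uniformly bounded.

For large positive $k$ we have $\mathsf n=XR^{[N]}T$. Hence
$$\mathsf n_3^{(1)}(x+x',t+t')=b_0(\zeta)+\sum_{n=1}^Nt^{-n/2}b_n(x,t)+\frac1\pi\iint_{\mathbb C}(X\mathcal W)_3\,dA,\tag{21}$$
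where, since $p_3\sim k/2$,
$$b_0(\zeta)=\lim_{k\to\infty}k(T_3-1)=\text{const}-\frac1{\pi i}\int_{-1}^1\ell(p)\,dp.\tag{22}$$
The function $b_0$ is smooth; its derivative is computed in §6.2.

Differentiating (21) in $(x',t')$ shows that every derivative of $\mathsf n_3^{(1)}$ is uniformly bounded. Setting $x'=t'=0$ makes the integral $O(t^{(1-N)/4})$. Since $N$ is arbitrary and the $b_n$ do not depend on it,
$$\mathcal R_N:=\mathsf n_3^{(1)}-\sum_{n=0}^Nt^{-n/2}b_n=O(t^{-N/2})\qquad\text{for every }N.$$

Since $\theta_j$ is a stationary point, $\partial_x\phi_j=\xi_j$ and $\partial_t\phi_j=-\xi_jc_j$. So $\partial_x$ and $\partial_t$ act on a term of $t^{-n/2}\mathcal P_{n,d}$ with index $\mu$ as multiplication by $i\xi_\mu$ and $-i\Omega_\mu$, where
$$\xi_\mu=\mu_1\xi_1+\mu_2\xi_2,\qquad\Omega_\mu=\mu_1\xi_1c_1+\mu_2\xi_2c_2,\tag{23}$$
up to a term in $t^{-(n+2)/2}\mathcal P_{n+2,d+1}$. In particular, all derivatives of $\mathcal R_N$ are bounded.

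These bounds also hold on a slightly larger compact set of $\zeta$. The Landau–Kolmogorov interpolation inequality on unit squares then gives $\partial_x^a\partial_t^b\mathcal R_N=O(t^{-N/4})$ for all $a,b$. As $N$ is arbitrary, the expansion of $\mathsf n_3^{(1)}$ may be differentiated term by term. Now (5) and (23) give (8), with $v_n\in\mathcal P_{n,n-1}$.

## 6. The first two coefficients

By §4.2, the jumps $\ell(p+)-\ell(p-)$ at the points that move with $\zeta$ are
$$2\pi\nu_j\ \text{ at }p_j(\theta_j),\qquad-2\pi\nu_j\ \text{ at }p_3(\theta_j),\qquad j=1,2.\tag{24}$$

### 6.1 The coefficient $v_1$

At $\theta_j$ the principal part of $R_1$ is that of $(Z_jE_{j3}+Z_j'E_{3j})/w$, where
$$Z_j=\frac{H_j}{H_3}\,y_1e^{-i\vartheta_j},\qquad Z_j'=\frac{H_3}{H_j}\,y_2e^{i\vartheta_j},\qquad Z_jZ_j'=\nu_j .$$
Here and below, the functions in the $j$th term are evaluated at $\theta_j$. Let
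$$h(p)=-\sum_{j=1}^2\frac1{\sqrt{\kappa_j}}\Big(\frac{q_3Z_j}{p-p_3(\theta_j)}+\frac{q_jZ_j'}{p-p_j(\theta_j)}\Big).$$
Since $\partial_\theta p_a=-q_a$, the symmetric vector $(h(p_1),h(p_2),h(p_3))$ has the same principal parts as $\mathbf 1R_1$. Both vanish at infinity, so they are equal. Thus
$$b_1=-2\sum_{j=1}^2\kappa_j^{-1/2}(q_3Z_j+q_jZ_j').\tag{25}$$

If $\nu_j=0$, then $\alpha=\beta=0$ at $\theta_j$ by (16), and the $j$th term vanishes. Suppose $\nu_j>0$, and let $\theta\downarrow\theta_j$ along the outer side of $\mathbb T$, where $T=Hw^{i\nu\sigma}$.

*Modulus.* From $|T_-|=D^{-1/2}$ we get $|H_j/H_3|^2=S_{33}^2/\det S$. From (13) we get $|y_1|^2=\nu_j|\alpha/\beta|$. With (16), this gives $|Z_j|^2=\nu_j|q_j/q_3|$.

*Argument.* By the Plemelj formula and (24),
$$\arg\frac{T_j}{T_3}=\Lambda(p_j(\theta_j))-\Lambda(p_3(\theta_j))+\nu_j\ln\big(|q_jq_3|(\theta-\theta_j)^2\big)+o(1).$$
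To obtain $\arg(H_j/H_3)$ we subtract $2\nu\ln w=\nu_j\ln(\kappa_j(\theta-\theta_j)^2)+o(1)$. By (13), $\arg y_1=\frac{3\pi}4+\arg\alpha_j+\arg\Gamma(i\nu_j)$. Using (11), we find $\arg Z_j=-\psi_j$.

Since $q_j<0<q_3$, formula (25) becomes
$$b_1=4i\sum_{j=1}^2\sqrt{(c_j^2-\tfrac14)\nu_j/\kappa_j}\ \sin\psi_j .$$
By (5) and (23), $v_1=A_1\cos\psi_1+A_2\cos\psi_2$.

### 6.2 The coefficient $v_2$

Write $v_2=\sum_\mu v_{2,\mu}e^{i\mu\cdot\vartheta}$. Here $\mu$ runs over the nine indices $0$, $\pm(2,0)$, $\pm(0,2)$, $\pm(1,1)$, $\pm(1,-1)$, and each $v_{2,\mu}$ is a polynomial in $\ln t$. Write $v_1^2$ in the same way.

**The mean term.** By (23), $v_{2,0}=-i\sqrt3\,b_0'(\zeta)$. The function $\ell$ depends on $\zeta$ only through the positions of its jumps. So (22), (24) and (11) give
$$v_{2,0}=\frac{\sqrt3}\pi\sum_j2\pi\nu_j\frac d{d\zeta}\big(p_3(\theta_j)-p_j(\theta_j)\big)=6\sum_j\nu_j\xi_j'(\zeta).$$
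From $2c_j^2-\zeta c_j-1=0$ we obtain $\xi_j'=-c_j^2/\kappa_j$ and $1-\zeta^2=(4c_j^2-1)\xi_j^2/c_j^2$. Therefore
$$v_{2,0}=-\frac{A_1^2+A_2^2}{2(1-\zeta^2)}.\tag{26}$$

**The oscillating terms.** We use the following elementary fact.

**(U)** Suppose a finite sum $\sum_m\Pi_m(\ln t)e^{i(\lambda_mt+\lambda_m'\ln t)}$ tends to zero as $t\to\infty$. Here the $\Pi_m$ are polynomials, $\lambda_m,\lambda'_m$ are real, and the $\lambda_m$ are distinct. Then every $\Pi_m$ is zero.

To see this, divide by one of the exponentials, average over $[t,2t]$, and integrate the other terms by parts.

On a fixed ray, $\vartheta_j=\lambda_jt+\nu_j\ln t$ with $\lambda_j=-\xi_j^3/c_j<0$. The ratio $\lambda_1/\lambda_2$ is strictly decreasing in $\zeta$ and equals 1 at $\zeta=0$. The nine frequencies $\mu\cdot\lambda$ are distinct unless this ratio is $1$, $3$ or $\frac13$.

Substitute (8) into (1) and use (23). The terms of order $t^{-1/2}$ cancel because $c_j^2=1-\xi_j^2$. At order $t^{-1}$, property (U) gives
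$$(\Omega_\mu^2-\xi_\mu^2+\xi_\mu^4)\,v_{2,\mu}=\xi_\mu^2\,(v_1^2)_\mu\tag{27}$$
for all but at most three values of $\zeta$. By continuity it holds for all $\zeta$.

For the second harmonic of the $j$th wave, the factor on the left of (27) is $12\xi_j^4$, and $\xi_\mu^2=4\xi_j^2$. So the term $\frac12A_j^2\cos2\psi_j$ of $v_1^2$ contributes $A_j^2\cos2\psi_j/(6\xi_j^2)$ to $v_2$.

For $\mu=(1,\pm1)$ put $\varrho=\pm2\xi_1\xi_2=\mp\sqrt{1-\zeta^2}$. Using $c_1c_2=-\frac12$ and $\xi_1^2+\xi_2^2=1-\zeta^2/4$, we find
$$\xi_\mu^2=\tfrac14(1+\varrho)(3+\varrho),\qquad\Omega_\mu^2-\xi_\mu^2+\xi_\mu^4=\tfrac12\varrho^2(3+\varrho)\ne0 .$$
So the term $A_1A_2\cos(\psi_1\pm\psi_2)$ of $v_1^2$ contributes
$$\frac{1\mp\sqrt{1-\zeta^2}}{2(1-\zeta^2)}\,A_1A_2\cos(\psi_1\pm\psi_2).$$
Adding these contributions to (26) gives the stated formula for $v_2$.

**Sharpness.** The coefficient $v_2$ is bounded, so (8) with $N=2$ gives $u=t^{-1/2}v_1+O(t^{-1})$. On a ray $\zeta\neq0$, every oscillating term of $v_2$ has nonzero frequency. The time average of $t(u-t^{-1/2}v_1)$ along the ray therefore converges to (26). This limit is nonzero unless $A_1=A_2=0$. The proof of the Theorem is complete. ∎
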